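\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{AAA}{Theorem A}
\newtheorem*{BBB}{Theorem B}
\newtheorem*{CCC}{Theorem C}
\newtheorem*{DDD}{Theorem D}
\newtheorem*{EEE}{Theorem E}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\e{\varepsilon}
\newcommand\na{\nabla}
\newcommand\p{\mathcal P}
\newcommand\X[1]{\chi_{\{#1\}}}
\newcommand\dist{\operatorname{dist}}

\title[The contact angle for Lipschitz data]{The contact angle of a free boundary with Lipschitz data: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R35}
\keywords{Bernoulli problem, contact points, global solutions}

\begin{document}

\begin{abstract}
We consider minimizers of the two-phase Bernoulli functional in a half ball of $\R^n$, with datum $\alpha_+x_2^+-\alpha_-x_2^-+o(|x|)$ on the flat boundary. Karakhanyan and Shahgholian showed, for $n=2$ and for one phase when $n\ge3$, that there are only two homogeneous global solutions, so that under a linear growth condition the free boundary reaches the origin along one of two planes $x_2=\pm\gamma x_1$. We derive this from a gradient bound and Green's formula. The proof covers two phases in every dimension. It also shows that the approach is uniform for $x_2=-\gamma x_1$ and, contrary to the original statement, is not uniform for $x_2=\gamma x_1$.
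\end{abstract}
\maketitle

\section{Introduction}

We study minimizers of
$$
\int_{B_1^+}|\na u|^2+\lambda_+^2\X{u>0}+\lambda_-^2\X{u\le0},\qquad \Lambda:=\lambda_+^2-\lambda_-^2>0,
$$
in the half ball $B_1^+\subset\R^n$, $n\ge2$, near a boundary point where the Dirichlet datum has a corner. The interior theory goes back to \cite{AC} and \cite{ACF}. Where the datum is $o(|x|)$, the free boundary is tangent to the fixed one \cite{KKS}; see \cite{CLS} for the optimal regularity with one phase and zero datum.

For the datum $\alpha_+x_2^+-\alpha_-x_2^-+o(|x|)$, Karakhanyan and Shahgholian \cite{KS} found that the contact is transversal, along one of the planes
$$
x_2=\pm\gamma x_1,\qquad \gamma=\sqrt{\frac{\Lambda}{\alpha_+^2-\alpha_-^2}-1}.
$$
They treated $n=2$, and the one-phase problem for $n\ge3$. Their proof combines Weiss' formula \cite{W}, a construction of extremal solutions, the regularity of flat free boundaries, a comparison with the minimal surface equation and a dimension reduction.

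Our aim is a proof that needs none of these. It has two steps. A sharp gradient bound places every global solution between the two planar ones. Between them, the first moment of the rescaled solution is strictly monotone in the scale. This gives at once the classification, the uniqueness of blow-ups and the uniformity. The number of phases and the dimension play no role in the second step, and the two-phase case for $n\ge3$, left open in \cite{KS}, is included. Some details of the statement in \cite{KS} need adjusting; they are listed in Remark \ref{differences}.

Blowing up along a sequence that maximizes the gradient is a known device. It appears in \cite[Lemma 8.2]{KS} for homogeneous one-phase solutions, in \cite[Lemma 2.5]{ESV} for entire ones, and in \cite{BF} for two phases. Lemma \ref{comparison} is a calibration argument of the classical kind (cf.\ \cite{ABD}), and Lemma \ref{touch} is a form of the viscosity condition of \cite{CS} and \cite{CLS}. The competitor in Section \ref{secC} is a two-phase version of the function $(u-\e\varphi)^+$ of \cite{AC}. No result of \cite{KS} is used.

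\subsection{Plan of the paper}
Section 2 explains the idea and Section 3 states the results, lettered as in \cite{KS}. Section 4 collects standard tools and Section 5 treats linear growth. The two main steps are in Sections 6 and 7. Section 8 deduces the behavior of the free boundary, and Section 9 gives the example of non-uniform approach.

\subsection{Notations}
\begin{tabbing}
\hspace{3.2cm}\=\kill
$x,\ \rho,\ \theta$ \> $x=(x_1,x_2,x'')$, \ $x_1=\rho\sin\theta$, \ $x_2=\rho\cos\theta$,\\
$\R^n_+,\ \Pi,\ \Pi^\pm$ \> $\{x_1>0\}$, \ $\{x_1=0\}$, \ $\Pi\cap\{\pm x_2>0\}$,\\
$E$ \> the edge $\{x_1=x_2=0\}$,\\
$B_r^+,\ B_r'$ \> $B_r\cap\R^n_+$, \ $B_r\cap\Pi$,\\
$\Gamma(u)$ \> the free boundary $\partial\{u>0\}\cap\R^n_+$,\\
$u_r(x)$ \> $u(rx)/r$,\\
$G_{p,q}(s)$ \> $ps^+-qs^-$, where $s^\pm=\max(\pm s,0)$,\\
$\ell_\beta(x)$ \> $\rho\sin(\beta-\theta)=x_2\sin\beta-x_1\cos\beta$.
\end{tabbing}

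\subsection{Problem set-up}
Up to a constant the functional is $J(u)=\int|\na u|^2+\Lambda\X{u>0}$. A \emph{minimizer} in an open set is a function, of class $H^1$ on bounded subsets, whose energy is not lowered by compactly supported perturbations. In a ball or half ball, a cut-off near the boundary shows that all $H^1_0$ perturbations are then allowed.

Fix $\alpha_\pm\ge0$, not both zero, and put $f_0=\alpha_+x_2^+-\alpha_-x_2^-$. Let $\p_1$ be the class of bounded minimizers in $B_1^+$ with
$$
u=f_0+g\ \text{ on }B_1',\qquad g\text{ Lipschitz},\qquad g(x)=o(|x|).
$$
A \emph{contact point} is a zero of $u$ on $B_1'$ that lies in $\overline{\{u>0\}}$. Given $K>0$ and a modulus of continuity $\omega$, we write $u\in\p_1(K,\omega)$ if in addition $g$ is $K$-Lipschitz, $|g(x)|\le|x|\omega(|x|)$, and
\begin{equation}\label{growth}
|u(x)|\le K\rho+|x|\,\omega(|x|)\qquad\text{in }B_1^+.
\end{equation}

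\subsection{Blow-up limits and global solutions}
A \emph{blow-up} of $u$ is a locally uniform limit of $u_{r_j}$ with $r_j\to0$. Let $\p_\infty(K)$ be the set of minimizers in $\R^n_+$ with $u=f_0$ on $\Pi$ and $|u|\le K\rho$. The elements of $\p_\infty=\bigcup_K\p_\infty(K)$ are the \emph{global solutions} of \cite{KS}. When
\begin{equation}\label{range}
0<\alpha_+^2-\alpha_-^2\le\Lambda,
\end{equation}
define $\theta_0\in(0,\pi/2]$ by $\cot\theta_0=\gamma$, and set
$$
a=\frac{\alpha_+}{\sin\theta_0},\qquad b=\frac{\alpha_-}{\sin\theta_0},\qquad G=G_{a,b}.
$$
Then $a^2-b^2=\Lambda$. The small and the large planar solutions are
$$
v_S=G(\ell_{\theta_0})=G_{\alpha_+,\alpha_-}(x_2-\gamma x_1),\qquad
v_L=G(\ell_{\pi-\theta_0})=G_{\alpha_+,\alpha_-}(x_2+\gamma x_1).
$$

\section{The contact angle: a heuristic discussion}

This section is only motivation. Take one phase and $\Lambda=1$, so that $\Delta u$ is the surface measure on $\Gamma(u)$. Green's formula against $x_1$ expresses the logarithmic derivative of a first moment of $u_r$ as the area of $\Gamma(u)$, weighted by $x_1=\rho\sin\theta$, minus a boundary term. The boundary term equals the weighted area of either planar free boundary. Every half circle around $E$ crosses $\Gamma(u)$, at an angle $\vartheta$ say, so the derivative is at least an average of
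$$
\sin\vartheta-\sin\theta_0 .
$$
This is positive between the two planes. Hence, as $r$ decreases, $u_r$ drifts away from $v_L$ and towards $v_S$. In particular, a solution that converges to $v_L$ must have been close to $v_L$ at all small scales.

\section{Main Results}

The first two theorems say when \eqref{growth} holds. Call $u$ \emph{weakly $\delta$-NT} at $z\in\Pi$ if for each $r<1/8$ there is $x\in B_{2r}^+(z)$ with $x_1\ge\delta r$ and $|u(x)|\le r/\delta$. Both non-tangentiality conditions of \cite{KS} imply this for a suitable $\delta$.

\begin{AAA}
Let $u\in\p_1$ vanish at $z\in B'_{1/2}$. Suppose that
\begin{itemize}
\item[$\bf1^\circ$] $u$ is weakly $\delta$-NT at $z$, or
\item[$\bf2^\circ$] $u\ge0$ and $z\in\overline{\Gamma(u)}$.
\end{itemize}
Then $|u(x)|\le C|x-z|$, where $C$ depends only on $n,\Lambda,\delta,\sup|u|$ and the Lipschitz constant of the datum.
\end{AAA}

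For $n=2$ we have $\rho=|x|$, and Theorem A at $z=0$ gives \eqref{growth}.

\begin{BBB}
Let $u\in\p_1$, $\alpha_+>0$, and suppose that $\alpha_->0$ or that $g\le0$ on $E$. If $|u(x)|\le K|x-z|$ for all contact points $z\in B'_{1/2}$, then \eqref{growth} holds for some $\omega$.
\end{BBB}

The main results are the next two. They hold for every $n\ge2$, with one or two phases.

\begin{CCC}
Global solutions exist if and only if \eqref{range} holds. Each of them satisfies $v_S\le u\le v_L$, and those homogeneous of degree one are exactly $v_S$ and $v_L$.
\end{CCC}

\begin{DDD}
Let $u\in\p_1(K,\omega)$. Then \eqref{range} holds, and there are $v\in\{v_S,v_L\}$ and a modulus of continuity $\sigma$ such that, for $x\in B_{1/2}^+$,
$$
|u(x)-v(x)|\le|x|\sigma(|x|).
$$
If $x\in\Gamma(u)$, or if exactly one of $u(x),v(x)$ is positive, then
$$
\dist(x,\Sigma)\le|x|\sigma(|x|).
$$
Here $\Sigma=\Gamma(v)$, except that $\Sigma=\Gamma(v)\cup\Pi^-$ when $\alpha_-=0$ and $g$ is positive somewhere on $\Pi^-$. If $v=v_L$, then $\sigma$ depends only on $n,\Lambda,\alpha_\pm,K,\omega$.
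\end{DDD}

\begin{EEE}
Assume \eqref{range} and $\gamma>0$. There are $u^\e\in\p_1(a,0)$, each with blow-up $v_S$, such that as $\e\to0$ we have $u^\e\to v_L$ uniformly and $\Gamma(u^\e)\subset\{|\ell_{\pi-\theta_0}|\le\e\}$. Thus the approach to $\Gamma(v_S)$ is not uniform. Moreover, $\p_\infty$ contains a non-homogeneous function.
\end{EEE}

\begin{remark}\label{differences}
Theorem C contains \cite[Theorem C]{KS}. Theorem D differs from \cite[Theorem D]{KS} as follows.

$\bf1^\circ$ Uniformity is asserted there for $v_S$, which Theorem E disproves. The source is a sign in \cite[Section 7.2]{KS}: the Weiss energy of $v_S$ minus that of $v_L$ is a positive multiple of $\sin2\theta_0+2\theta_0-\pi\le0$.

$\bf2^\circ$ The sheet along $\Pi^-$ is omitted there. It does occur if $\alpha_-=0$ and $g>0$ on $\Pi^-$, since $u$ is then positive next to $\Pi^-$.

$\bf3^\circ$ The cones there measure the distance to $\Gamma(v)$ against $\rho$ instead of $|x|$. This is the same for $n=2$ and is impossible in general for $n\ge3$. Indeed, if $g>0$ on $E\setminus\{0\}$, then $u>0$ near each point of $E\setminus\{0\}$, so $\Gamma(u)$ meets $\{\theta=\pi-\theta_0/2\}$ arbitrarily near $0$. See however Remark \ref{rho}.

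$\bf4^\circ$ We make the hypothesis \eqref{growth} explicit. It says that the blow-ups are global solutions, which is the conclusion of \cite[Theorem B]{KS} and the starting point of the proof there. It is also necessary for the conclusion of Theorem D. For one phase and $n\ge3$ it is stated in \cite{KS} to follow from $0\in\overline{\Gamma(u)}$ alone. The argument given uses linear growth at all nearby points of $E$, which Theorem A supplies only at those in $\overline{\Gamma(u)}$. We do not prove that implication.
\end{remark}

\section{Technicalities}

\subsection{Known facts}
\begin{prop}\label{known}
Let $u$ be a minimizer in $B_r(x)$.
\begin{itemize}
\item[$\bf1^\circ$] $u$ is subharmonic, locally Lipschitz, and harmonic in $\{u\ne0\}$. In $B_{r/2}(x)$, $|\na u|$ is bounded in terms of $n$, $\Lambda$ and $r^{-1}\sup|u|$ \cite[Sections 2 and 5]{ACF}.
\item[$\bf2^\circ$] If $u(x)>0$, then $\sup u\ge c(n,\Lambda)r$ \cite[Theorem 3.1]{ACF}. This needs only minimality of $u^+$ among smaller functions \cite[Chapter 4]{V}. So it also holds for $u^+$ extended by zero across a part of $\Pi$ where $u\le0$.
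\item[$\bf3^\circ$] If $u\ge0$ vanishes somewhere in $B_r(x)$, then $u(x)\le C(n,\Lambda)r$ \cite[Lemma 3.2]{AC}.
\end{itemize}
\end{prop}

By $\bf1^\circ$, $u^\pm$ are subharmonic. Also, if an affine function has no zero in a connected open set and agrees with $u$ near one point, then it agrees with $u$ on the whole set. We call this \emph{continuation}.

Let $\Phi(w,z,r)$ be the product of the mean values of $|\na w^+|^2$ and $|\na w^-|^2$ over $B_r(z)$, taken with respect to $|x-z|^{2-n}dx$. If $w$ is Lipschitz, harmonic in $\{w\ne0\}$ and zero at $z$, then $\Phi$ is nondecreasing in $r$ \cite[Lemma 5.1]{ACF}.

We use two classical facts. By Hopf's lemma, a nonnegative superharmonic function in $B_r^+$ is either zero or at least $\e x_1$ near $0$, for some $\e>0$. By the Phragm\'en--Lindel\"of principle, a subharmonic function of linear growth in a wedge $\{\theta_1<\theta<\theta_2\}$ with $\theta_2-\theta_1<\pi$ is nonpositive if its boundary values are.

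\subsection{Compactness}
\begin{lemma}\label{replace}
Let $u$ be a minimizer in a ball or half ball $D$ of radius $r$, and let $h$ be harmonic with $h-u\in H^1_0(D)$. Then $\int_D|\na(h-u)|^2\le\Lambda|D|$ and $0\le h-u\le C(n,\Lambda)r$.
\end{lemma}

\begin{proof}
We have $u\le h$ by subharmonicity. For $k\ge0$ put $w=(h-u-k)^+$. Comparing $u$ with $u+w$ gives $\int|\na w|^2\le\Lambda|\{w>0\}|$, and $k=0$ is the first claim. We conclude by Stampacchia's argument. By the Sobolev and H\"older inequalities, $y(k)=\int w$ satisfies $y\le C|\{w>0\}|^{1+1/n}=C(-y')^{1+1/n}$. So $y^{1/(n+1)}$ starts below $Cr$ and decreases at a definite rate until it vanishes.
\end{proof}

\begin{lemma}\label{compact}
$\bf1^\circ$ Let $w_j$ be locally Lipschitz and harmonic in $\{w_j\ne0\}$, and let $w_j\to w$ locally uniformly. Then $\na w_j^\pm\to\na w^\pm$ in $L^2_{\rm loc}$. If the $w_j$ are minimizers, then $w$ is a minimizer in every compactly contained open set.

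$\bf2^\circ$ The class $\p_\infty(K)$ is compact for locally uniform convergence in $\overline{\R^n_+}$. If $u^j\in\p_1(K,\omega)$ and $r_j\to0$, then a subsequence of $u^j_{r_j}$ converges in this sense to an element of $\p_\infty(K)$.
\end{lemma}

\begin{proof}
$\bf1^\circ$ The identity $2\int\varphi|\na w^\pm|^2=\int(w^\pm)^2\Delta\varphi$, for $\varphi\in C_0^\infty$, holds for $w_j$ and for $w$. It gives the convergence of the gradients. Given a competitor $v$ for $w$, take a cut-off $\zeta$ equal to $1$ on the support of $v-w$, and compare $w_j$ with $v+(1-\zeta)(w_j-w)$ in $\{\zeta>0\}$. In the limit $J(w)\le J(v)+\Lambda|\{0<\zeta<1\}|$, and the last term can be made arbitrarily small.

$\bf2^\circ$ The functions are locally uniformly bounded, with uniformly Lipschitz data. Their harmonic replacements in balls or half balls of a fixed radius $r$ are therefore equicontinuous and bounded in $H^1$ on the concentric sets of radius $r/2$. Since $r$ is arbitrary, Lemma \ref{replace} gives local equicontinuity and $H^1$ bounds up to $\Pi$. Now apply $\bf1^\circ$.
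\end{proof}

\subsection{Comparison with planar solutions}
\begin{lemma}\label{comparison}
Let $u$ be a minimizer in a ball or half ball $D$, and let $\psi$ be harmonic near $\overline D$. For $p>0$, $q\ge0$ put $v=G_{p,q}(\psi)$ and $\kappa=\Lambda-(p^2-q^2)|\na\psi|^2$.
\begin{itemize}
\item[$\bf1^\circ$] If $\kappa>0$ in $D$ and $u\le v$ on $\partial D$, then $u\le v$ in $D$.
\item[$\bf2^\circ$] If $\kappa<0$ in $D$ and $u\ge v$ on $\partial D$, then $u\ge v$ in $D$.
\item[$\bf3^\circ$] If $\kappa\equiv0$, then $v$ is a minimizer.
\end{itemize}
\end{lemma}

\begin{proof}
For $w\in H^1(D)$ let $c(w)=p$ where $w>0$ and $c(w)=q$ elsewhere. Then
$$
|\na w|^2+\Lambda\X{w>0}=|\na w-c(w)\na\psi|^2+\kappa\X{w>0}+\big[2\na\psi\cdot\na G_{p,q}(w)-q^2|\na\psi|^2\big].
$$
The integral of the bracket depends only on the trace of $w$, and the first term on the right vanishes for $w=v$. This proves $\bf3^\circ$. In case $\bf1^\circ$,
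$$
0\ge J(u)-J(\min(u,v))=\int_{\{u>v\}}|\na u-c(u)\na\psi|^2+\kappa\big(\X{u>0}-\X{v>0}\big).
$$
Both terms are nonnegative. Hence $c(u)=c(v)$ and $\na u=\na v$ a.e.\ in $\{u>v\}$, so this set is empty. For $\bf2^\circ$ use $\max(u,v)$.
\end{proof}

\begin{lemma}\label{touch}
Let $P=G_{p,q}(\ell)$, where $p>0$, $q\ge0$, $p^2-q^2=\Lambda$, and $\ell$ is affine with $|\na\ell|=1$ and $\ell(z)=0$. Let $u$ be a minimizer near $z$, and suppose that
$$
\text{\rm(i)}\ \ u\le P\ \text{ and }\ z\in\overline{\{u>0\}},\qquad\text{or}\qquad\text{\rm(ii)}\ \ u\ge P\ \text{ and }\ u(z)=0.
$$
Then $u=P$ near $z$ wherever $P\ne0$. Case {\rm(i)} with $q=0$ also holds for a nonnegative minimizer extended by zero across a part of $\Pi$ where it vanishes.
\end{lemma}

\begin{proof}
In both cases $|u^\pm-P^\pm|$ is superharmonic in $\{\pm P>0\}$ near $z$. If the conclusion fails, Hopf's lemma improves the slope on one side. So in some ball $B_r(z)$,
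$$
\text{(i)}\ \ u\le G_{p',q'}(\ell),\ \ p'^2-q'^2<\Lambda,\qquad\text{or}\qquad\text{(ii)}\ \ u\ge G_{p',q'}(\ell),\ \ p'^2-q'^2>\Lambda .
$$
Consider the harmonic function $\psi=\ell-\delta(r^2-|x-z|^2+n\ell^2)$, with $\delta>0$ in case (i) and $\delta<0$ in case (ii). On $\partial B_r(z)$ it equals $(1-\delta n\ell)\ell$. Move $p'$, and $q'$ if it is not zero, slightly so as to weaken the bound on $u$, keeping the strict inequality with $\Lambda$. For small $|\delta|$, Lemma \ref{comparison} then applies to $G_{p',q'}(\psi)$ in $B_r(z)$. Since $\psi(z)=-\delta r^2$, it gives $u\le0$ near $z$ in case (i), and $u(z)>0$ in case (ii). Both are contradictions.

For the last assertion, note that the only competitor used is $\min(u,p'\psi^+)$, which vanishes wherever $u$ does.
\end{proof}

\section{Proof of Theorems A and B}

\begin{proof}[Proof of Theorem A]
Case $\bf2^\circ$ reduces to $\bf1^\circ$. Indeed, take $y\in\Gamma(u)\cap B_r(z)$ and $x=(r,y_2,y'')$. Then $y\in B_r(x)\subset B_1^+$, so $u(x)\le Cr$ by Proposition \ref{known} $\bf3^\circ$.

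In case $\bf1^\circ$ move $z$ to the origin, and let $L$ be the Lipschitz constant of the datum. We claim that there are $\tau\in(0,1/2)$ and $H$ such that, for each $r=\tau^j/2$ and some $k=k(r)$,
\begin{equation}\label{zygmund}
|u-kx_1|\le Hr\qquad\text{in }B_r^+.
\end{equation}
For $j=0$ take $k=0$ and $H\ge2\sup|u|$. Assume \eqref{zygmund}, and let $h$ be the harmonic replacement of $u$ in $B_r^+$. Split $h-kx_1=h_1+h_2$ into harmonic functions carrying the flat and the spherical boundary values. Then $|h_1|\le Lr$ and $|h_2|\le Hr$. By odd reflection, $|h_2-k'x_1|\le C_n\tau^2Hr$ in $B_{\tau r}^+$ for some $k'$. With Lemma \ref{replace},
$$
|u-(k+k')x_1|\le(C+L+C_n\tau^2H)r\le H\tau r\qquad\text{in }B_{\tau r}^+,
$$
provided $C_n\tau\le1/2$ and $H\ge2(C+L)/\tau$. This proves the claim. Evaluating \eqref{zygmund} at the point that the weak $\delta$-NT condition provides in $B_r^+$ bounds $k(r)$ independently of $r$.
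\end{proof}

\begin{proof}[Proof of Theorem B]
Let $y$ be the projection of $x$ on $E$. Since $g=o(|x|)$, there is $s=o(|y|)$ such that the datum is positive at $y+se_2$, and nonpositive at $y-se_2$ or at $y$. So there is a contact point $z$ with $|z-y|\le s$ (if $y=0$, take $z=0$). Hence $|u(x)|\le K|x-z|\le K\rho+Ks$.
\end{proof}

\section{Largest and smallest global solutions}

Fix $K$ with $\p_\infty(K)\ne\emptyset$. This class is compact, and it is invariant under dilations and under translations along $E$. These move any point of $\R^n_+$ to the compact half circle $T=\{\rho=1,\ x''=0,\ x_1\ge0\}$.

\subsection{The gradient bound}
Suppose that
\begin{equation}\label{AB}
|\na u^+|\le A,\qquad|\na u^-|\le B,\qquad A^2=\Lambda+B^2 .
\end{equation}
Call $x$ \emph{extremal} if $u(x)>0$ and $|\na u(x)|=A$, or $u(x)<0$ and $|\na u(x)|=B$.

\begin{lemma}\label{rigid}
Let $u$ be a minimizer in $D$, a half-space or $\R^n$, satisfying \eqref{AB} with $B>0$. If $D$ contains an extremal point, then $u=G_{A,B}(\ell)$ in $D$ for an affine $\ell$ with $|\na\ell|=1$.
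\end{lemma}

\begin{proof}
Near the extremal point $x$ we have $\Delta|\na u|^2=2|D^2u|^2$, so $u$ is affine there by the maximum principle. By continuation, $u$ equals some $P=G_{A,B}(\ell)$ on the side of $\{\ell=0\}$ that contains $x$. If $\ell$ has no zero in $D$ we are done. Otherwise let $z$ be one. If $u(x)>0$, then \eqref{AB} gives $u\ge P$ near $z$. If $u(x)<0$, it gives $u\le P$ near $z$, and $z\in\overline{\{u>0\}}$ because $u$ is subharmonic. Lemma \ref{touch} and continuation finish the proof.
\end{proof}

\begin{prop}\label{gradient}
Condition \eqref{range} holds, and $|\na u^+|\le a$, $|\na u^-|\le b$ for all $u\in\p_\infty(K)$.
\end{prop}

\begin{proof}
The class is uniformly Lipschitz. It suffices to check this on $T$, and by Proposition \ref{known} $\bf1^\circ$ only near the endpoints $\pm e_2$. If $\alpha_\pm>0$, then by equicontinuity $u$ is nonzero, hence harmonic, in a fixed neighborhood of $\pm e_2$, with linear data on $\Pi$. If $\alpha_\pm=0$, the subharmonic function $|u|$ is at most $Cx_1$ near $\pm e_2$, and we apply Proposition \ref{known} $\bf1^\circ$ in $B_{x_1}(x)$.

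Let $B\ge0$ be the least number for which \eqref{AB} holds throughout $\p_\infty(K)$. If $B=0$, then $\alpha_-=0$ and $0<\alpha_+\le\sqrt\Lambda$. So \eqref{range} holds and $(A,B)=(a,b)$.

Let $B>0$. It is enough to find $u\in\p_\infty(K)$ with an extremal point in $\R^n_+$. For then $u=G_{A,B}(\ell)$ by Lemma \ref{rigid}, and the datum forces $(\alpha_+,\alpha_-)=t(A,B)$ with $t=\partial_2\ell\in(0,1]$. This again gives \eqref{range} and $(A,B)=(a,b)$.

Choose $u_j\in\p_\infty(K)$ and $x_j\in T\cap\R^n_+$ such that either $u_j(x_j)>0$ and $|\na u_j(x_j)|\to A$, or $u_j(x_j)<0$ and $|\na u_j(x_j)|\to B$. We may assume $u_j\to u$ and $x_j\to x_0$.

\smallskip
\textbf{Case 1:} $u(x_0)\ne0$. The convergence is $C^1$ near $x_0$, so $x_0$ is extremal. If $x_0\in\Pi$, then near $x_0$ on $\Pi$ we have $u=\alpha_\pm x_2$, $\partial_{11}u=0$ and $|\na u|^2=\alpha_\pm^2+(\partial_1u)^2$. Thus $\partial_1u|_\Pi$ has a local extremum at $x_0$, and there
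$$
\partial_1|\na u|^2=2\alpha_\pm\partial_{12}u=0 .
$$
By Hopf's lemma $|\na u|$ is constant near $x_0$, so $\R^n_+$ contains extremal points.

\smallskip
\textbf{Case 2:} $u(x_0)=0$. If $x_0\in\Pi$, the datum vanishes near $x_0$. We then extend $u_j$ and $u$ to $\{x_1<0\}$ by $Bx_1$ if $u_j(x_j)>0$, and by $-Ax_1$ if $u_j(x_j)<0$. In all cases $u_j$ satisfies \eqref{AB} in a fixed ball $B_{2r}(x_0)$, and is harmonic there off its zero set.

Let $z_j$ be a zero of $u_j$ nearest to $x_j$, and let $d_j=|x_j-z_j|$. Since $u_j(x_j)\to0$ while $\na u_j(x_j)\not\to0$, Harnack's inequality gives $d_j\to0$. Along a subsequence,
$$
\frac{u_j(z_j+d_jx)}{d_j}\to v(x),\qquad\frac{x_j-z_j}{d_j}\to y,\qquad\frac{z_j\cdot e_1}{d_j}\to h\in[0,\infty].
$$
The function $v$ is a minimizer in $D=\{x_1>-h\}$, satisfies \eqref{AB}, and vanishes at $0$ and on $\partial D$. The convergence is $C^1$ in $B_1(y)\subset D$, where $v$ has one sign, so $y$ is extremal. By Lemma \ref{rigid}, $v=G_{A,B}(\ell)$ in $D$, with $\ell(0)=0$. If $h<\infty$ this forces $h=0$ and $\ell=\pm x_1$, and our extension makes the same formula valid in all of $\R^n$. Hence, by the monotonicity of $\Phi$ and Lemma \ref{compact} $\bf1^\circ$,
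$$
\Phi(u,x_0,r)=\lim\Phi(u_j,z_j,r)\ge\lim\Phi(u_j,z_j,d_j)=\Phi(v,0,1)=\tfrac14A^2B^2 .
$$
On the other hand, if $\tau$ is the weighted proportion of $B_r(x_0)$ on which $u>0$, then \eqref{AB} gives $\Phi(u,x_0,r)\le\tau(1-\tau)A^2B^2$. So equality holds, and $u$ has extremal points of both signs in $B_r(x_0)$. Those with the sign of $u_j(x_j)$ lie in $\R^n_+$.
\end{proof}

\begin{remark}
In \cite[Remark 10.1]{KS} this bound is said to fail for a non-homogeneous solution, because it would make the free boundary convex. There is no conflict: an arc that leaves $0$ along $\Gamma(v_S)$ and turns to the direction of $\Gamma(v_L)$ can bound a convex zero set.
\end{remark}

\subsection{Ordering}
Write $u\in\p_\infty(K)$ as $u=G(U)$ with $U=u^+/a-u^-/b$. If $b=0$, then $u\ge0$ by Proposition \ref{gradient} and we omit the second term. The function $U$ is $1$-Lipschitz. For $y\in\Pi^+$ let $C_y$ be the half circle $\{\rho=y_2,\ x''=y'',\ 0\le\theta\le\pi\}$, and let $\vartheta(y)$ be the least angle at which $u$ vanishes on $C_y$.

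\begin{prop}\label{order}
Every $u\in\p_\infty(K)$ satisfies $v_S\le u\le v_L$. Unless $u$ is $v_S$ or $v_L$, we have $\theta_0<\vartheta(y)<\pi-\theta_0$ for all $y\in\Pi^+$.
\end{prop}

\begin{proof}
On $\Pi$ we have $U\ge x_2\sin\theta_0$. Therefore
$$
U(x)\ge\sup_{y\in\Pi}\big(y_2\sin\theta_0-|x-y|\big)=\ell_{\theta_0}(x),
$$
and $u\ge v_S$. If $b>0$, then $U=x_2\sin\theta_0$ on $\Pi$, and $u\le v_L$ follows in the same way.

If $b=0$, let $\beta\le\pi$ be the least angle such that all members of $\p_\infty(K)$ vanish in $\{\theta\ge\beta\}$. By compactness and Proposition \ref{known} $\bf2^\circ$, some member $w$ has a point $z\in T\cap\overline{\{w>0\}}$ at angle $\beta$. The gradient bound gives $w\le a\ell_\beta^+$ near $z$; if $\beta=\pi$ we extend $w$ by zero. By Lemma \ref{touch} and continuation, $w=a\ell_\beta$ in $\{\theta<\beta\}$. The datum forces $\sin\beta=\sin\theta_0$, so $\beta\le\pi-\theta_0$. The Phragm\'en--Lindel\"of principle for $u-v_L$ in $\{\theta<\pi-\theta_0\}$ now gives $u\le v_L$.

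Thus $\theta_0\le\vartheta\le\pi-\theta_0$. If equality occurs at some $y$, then Lemma \ref{touch} applies at the first zero on $C_y$, with $P=v_S$ or $P=v_L$. By continuation, $u=P$ wherever $P\ne0$. If $b=0$, then $u=0$ in the remaining wedge by the Phragm\'en--Lindel\"of principle.
\end{proof}

\section{Proof of Theorem C}\label{secC}

Assume \eqref{range}. In $B_1^+$ let $\eta=\frac14(1-|x|^2)^2$ and $\varphi=x_1\eta$, so that $\Delta\varphi=x_1\big((n+4)|x|^2-n-2\big)$. For continuous $u$ define
$$
M(u)=\int_{B_1^+}G(u)\,x_1(1-|x|^2),\qquad N(u)=\int_{B_1^+}G(u)\,\Delta\varphi .
$$
Both are continuous under uniform convergence. Differentiating
$M(u_r)=r^{-n-2}\int_{B_r^+}G(u)\,x_1(1-r^{-2}|x|^2)$ gives
\begin{equation}\label{derivative}
r\frac d{dr}M(u_r)=N(u_r).
\end{equation}

\begin{prop}\label{monotone}
If $u\in\p_\infty$ is neither $v_S$ nor $v_L$, then $M(v_S)<M(u)<M(v_L)$ and $N(u)>0$.
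\end{prop}

\begin{proof}
The first claim follows from Proposition \ref{order}. For the second, compare $u=G(U)$ with $G(V)$ in $B_1^+$, where $V=U-\e\varphi$. Let $S_\e=\{0<U\le\e\varphi\}$, and let $c(V)=a$ where $V>0$ and $c(V)=b$ elsewhere. Since $a^2-b^2=\Lambda$,
$$
0\le J(G(V))-J(u)=\int_{B_1^+}c(V)^2\big(|\na V|^2-|\na U|^2\big)-\Lambda\int_{S_\e}\big(|\na U|^2+1\big).
$$
Now $|\na U|^2+1\ge2|\na U|$, and $c(V)^2\na U\to c(U)^2\na U=\na G(u)$ boundedly as $\e\to0$. Hence
\begin{equation}\label{upper}
\limsup_{\e\to0}\frac\Lambda\e\int_{S_\e}|\na U|\le-\int_{B_1^+}\na G(u)\cdot\na\varphi
=N(u)+\Lambda\sin\theta_0\int_{B_1'\cap\Pi^+}y_2\,\eta\,dy .
\end{equation}
The equality is Green's formula, with $\int_{B_1'}G(f_0)\eta=(a\alpha_+-b\alpha_-)\int_{B_1'\cap\Pi^+}y_2\eta$ and $a\alpha_+-b\alpha_-=\Lambda\sin\theta_0$.

To bound the left side from below, fix $y\in B_1'\cap\Pi^+$ and let $x^*$ be the first zero of $u$ on $C_y$. The function $V$ is positive at $y$ and negative at $x^*$. Let $x^\e$ be its last zero before $x^*$. The open arc from $x^\e$ to $x^*$ lies in $S_\e$, and along it $U$ falls from $\e\varphi(x^\e)$ to $0$. Also $x^\e\to x^*$, since $U>0$ before $x^*$. With $ds$ the arc length,
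$$
\liminf_{\e\to0}\frac1\e\int_{C_y\cap S_\e}|\na U|\,ds\ge\varphi(x^*)=y_2\,\eta(y)\sin\vartheta(y).
$$
Since $dx=ds\,dy$, Fatou's lemma and \eqref{upper} give
$$
N(u)\ge\Lambda\int_{B_1'\cap\Pi^+}y_2\,\eta(y)\,\big(\sin\vartheta(y)-\sin\theta_0\big)\,dy .
$$
The right side is positive by Proposition \ref{order}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Condition \eqref{range} is necessary by Proposition \ref{gradient}. When it holds, $v_S,v_L\in\p_\infty$ by Lemma \ref{comparison} $\bf3^\circ$, and Proposition \ref{order} gives the ordering. If $u$ is homogeneous, then $N(u)=0$ by \eqref{derivative}. So $u$ is $v_S$ or $v_L$ by Proposition \ref{monotone}.
\end{proof}

\section{Proof of Theorem D}

By Lemma \ref{compact}, blow-ups of $u$ exist and lie in $\p_\infty(K)$, so \eqref{range} holds. If $\gamma=0$, then $\p_\infty=\{v_L\}$, and the same lemma gives $u_r\to v_L$ uniformly over $\p_1(K,\omega)$. Let $\gamma>0$ and put $m(r)=M(u_r)$.

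For each $\mu$ strictly between $M(v_S)$ and $M(v_L)$ there is $r_\mu>0$, the same for all $u\in\p_1(K,\omega)$, such that
\begin{equation}\label{cross}
r<r_\mu\ \text{ and }\ m(r)=\mu\quad\Longrightarrow\quad m'(r)>0 .
\end{equation}
Otherwise Lemma \ref{compact} and \eqref{derivative} would yield $v\in\p_\infty$ with $M(v)=\mu$ and $N(v)\le0$, contrary to Proposition \ref{monotone}. So on $(0,r_\mu)$ the function $m$ meets the level $\mu$ at most once, and crosses it upwards.

\subsection*{Uniqueness of the blow-up}
The limit points of $m$ at $0$ lie in $[M(v_S),M(v_L)]$, so by \eqref{cross} the limit $m(0^+)$ exists. Every blow-up $v$ satisfies $M(v_r)=m(0^+)$ for all $r$, and hence $N(v)=0$. Thus $v$ is $v_S$ or $v_L$, and $m(0^+)$ determines which. Therefore $u_r\to v$ as $r\to0$, that is, $|u-v|\le|x|\sigma(|x|)$ for some $\sigma$.

\subsection*{Uniform approach}
If $v=v_L$, then $m>\mu$ on $(0,r_\mu)$ by \eqref{cross}. So if $u^j\in\p_1(K,\omega)$ all have blow-up $v_L$ and $r_j\to0$, then every limit $w$ of $u^j_{r_j}$ has $M(w)\ge M(v_L)$, and equals $v_L$. Thus one $\sigma$ serves all such $u$.

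\subsection*{The free boundary}
Suppose that exactly one of $u(x),v(x)$ is positive, and let $d=\dist(x,\Sigma)\le|x|$. If $v(x)>0$, or if $b>0$, then
$$
cd\le|v(x)|\le|u(x)-v(x)|\le|x|\sigma(|x|).
$$
Otherwise $b=0$, $u(x)>0$, and $v=0$ in $B_d^+(x)=B_d(x)\cap\R^n_+$. By the choice of $\Sigma$, the ball $B_d(x)$ meets $\Pi$ only where $u\le0$. Proposition \ref{known} $\bf2^\circ$ then gives $cd\le\sup_{B_d^+(x)}u\le2|x|\sigma(2|x|)$. Finally, each point of $\Gamma(u)\setminus\Gamma(v)$ is a limit of points $x$ of this kind. Enlarging $\sigma$ completes the proof.\qed

\begin{remark}\label{rho}
Let $g=0$, $|u|\le K\rho$ and $v=v_S$. Given $\mu$, continuity gives $M(u(y+\cdot)_r)<\mu$ for one small $r$ and all $y\in E$ near $0$. By \eqref{cross} this persists for all smaller $r$. By compactness, $|u-v_S|=o(\rho)$ as $x\to0$. So in this case Theorem D holds with $\rho\,\sigma(|x|)$ in place of $|x|\sigma(|x|)$.
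\end{remark}

\section{Proof of Theorem E}

Write $\ell=\ell_{\pi-\theta_0}$. For $0<\e<2\cos\theta_0$ let $\psi=\ell-\e x_1$, so that $|\na\psi|<1$. Let $u^\e$ minimize $J$ in $B_1^+$ with boundary values $G(\psi)$; these equal $f_0$ on $B_1'$. For $\delta>0$, the functions $\ell_{\theta_0}-\delta x_1$ and $(1+\delta)\ell-\delta-\e$ have slope greater than $1$ and lie below $\psi$ in $\overline{B_1^+}$. Lemma \ref{comparison}, with $\delta\to0$, gives
$$
\max\big(v_S,\,G(\ell-\e)\big)\le u^\e\le G(\ell-\e x_1)\qquad\text{in }B_1^+.
$$
Hence $u^\e\in\p_1(a,0)$, $|u^\e-v_L|\le a\e$, and $\Gamma(u^\e)\subset\{0\le\ell\le\e\}$. The blow-up of $u^\e$ lies below $G(\ell-\e x_1)$, so it is not $v_L$. By Theorem D it is $v_S$.

Finally, $M(u^\e_r)\to M(v_S)$ as $r\to0$, while $M(u^\e_{\sqrt\e})\to M(v_L)$ as $\e\to0$. For small $\e$ choose $r<\sqrt\e$ at which $M(u^\e_r)$ is the average of $M(v_S)$ and $M(v_L)$. A limit of these rescalings is a global solution different from $v_S$ and $v_L$. By Theorem C it is not homogeneous.\qed

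\end{document}
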